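\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Broadcast Streaming Erasure Codes (BC-SCo):\\ Constructions and Capacity Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter streams data over a burst-erasure broadcast channel to receivers that differ in burst length, in decoding delay and in the data they want. This paper determines the capacity region for any number $K$ of receivers with private streams and for all burst-delay parameters. The region is given by $K$ explicit linear inequalities. It is achieved by a new class of binary codes, \emph{broadcast streaming erasure codes} (BC-SCo), and systematic codes cannot achieve it in general. For two receivers we determine the complete region with one common and two private streams. The same construction shows that a cut-set condition characterizes the feasibility of arbitrary traffic in which every bit has its own burst length and deadline. Once bits may be requested by several receivers, this last problem becomes as hard as index coding.
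\end{abstract}

\section{Introduction}

A streaming code encodes its source causally and must deliver every source packet within a delay $T$. If the channel erases a burst of up to $B\le T$ packets, the largest possible rate is $T/(T+B)$. It is attained by the streaming erasure codes (SCo) of~\cite{MS,MT}.

Much less is known when one transmission has to meet several requirements. Multicast of one stream to two receivers with parameters $(B_1,T_1)$ and $(B_2,T_2)$ was studied by Khisti and Singh~\cite{KS}, and by Badr, Khisti and Martinian~\cite{BKM}, who introduced diversity embedded codes (DE-SCo). Badr, Lui and Khisti~\cite{BLK} determined the multicast capacity outside one low-delay region. The capacity region for two streams with different delays but the \emph{same} burst length was found in~\cite{BLKTZA,Fong}. Messages of varying size, with a common burst length and delay, are treated in~\cite{RR1,RR2}. Thus the known results concern either one message on two channels or several messages on one channel. In the broadcast problem both the messages and the channels differ. The receivers then have no evident order, since the one with the longer burst may also tolerate the longer delay. The question of how to order such receivers is raised at the end of~\cite{BKM}.

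The present paper solves the broadcast problem for private streams and any number of receivers (Theorem~\ref{thm:private}). The solution shows that receivers are ordered by the burst length $B$ together with the \emph{slack} $T-B$ (Corollary~\ref{cor:order}). Achievability follows from a stronger result: for arbitrary traffic with individual requirements, a count over time windows is the only obstruction (Theorem~\ref{thm:cut}). For two receivers we then allow a common stream as well and again find the entire region (Theorem~\ref{thm:two}). The multicast problem of~\cite{KS,BKM,BLK} is one axis of this region. Finally, Theorem~\ref{thm:index} shows that arbitrary traffic with shared requests contains all of index coding. Our converses hold for nonlinear and time-varying codes.

The construction does not interleave a block code. A source bit is written directly into a future parity position. If it displaces an older bit, the sum of the two is moved to an earlier position, and so on until the current packet is reached. This resembles Schensted's insertion~\cite{Sch}, and its analysis uses the classical rule of scheduling a unit job in the latest free slot. Non-systematic streaming codes appear in~\cite{Fong}. The idea of delivering a symbol plus a function of the past, and cancelling that function at the encoder, is used for relay networks in~\cite{WMLZ}. For a common burst length and delay, the window count appears as a lower bound in~\cite{RR2}.

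\section{System Model}

The transmitter observes independent streams $\{s_\ell[t]\}_{t\ge0}$. The packets of stream $\ell$ are i.i.d.\ and uniform on an alphabet of size $2^{k_\ell}$. Let $s[t]$ collect the source packets of time $t$. The channel packet
\[
x[t]=f_t(s[0],\dots,s[t])
\]
lies in an alphabet of size $2^n$, and the maps $f_t$ are arbitrary. We write $k=\sum_\ell k_\ell$, $r=n-k$, $x[a{:}b]=(x[a],\dots,x[b])$ and $(z)^+=\max\{z,0\}$.

Receiver $i$ has integer parameters $T_i\ge B_i\ge1$. (If $T_i<B_i$ it can be given no positive rate.) Its channel erases one burst of at most $B_i$ consecutive packets, at a position unknown to the transmitter. Each stream is wanted by at least one receiver. It is \emph{private} if it is wanted by exactly one.

\begin{definition}[Broadcast Streaming Erasure Codes (BC-SCo)]
An encoder is a BC-SCo if every receiver $i$ can recover $s_\ell[t]$ without error by time $t+T_i$, for every stream $\ell$ that it wants, every $t$ and every position of its burst. The rates are $R_\ell=k_\ell/n$. The \emph{capacity region} is the closure of the set of rate vectors of all BC-SCo.
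\end{definition}

We also use a model without any stationarity.

\begin{definition}[Arbitrary Traffic]\label{def:traffic}
At time $t$ a number $k_t$ of independent uniform source bits arrive, and the packet $x[t]$ has $k_t+r_t$ bits, where $r_t\ge0$. A bit that arrives at time $a$ has a \emph{request} $(B,e)$ with $B\ge1$ and $e\ge a+B$. It must be recoverable at time $e$ after any burst of at most $B$ erasures. The decoders know the sizes and requests. A causal code is \emph{instantaneous} if, for all $t$, $x[0{:}t]$ determines the bits that have arrived by time $t$.
\end{definition}

\section{Example}

Consider two private streams with $(B_1,T_1)=(2,2)$ and $(B_2,T_2)=(1,3)$. Two separate SCo achieve $2R_1+\frac43R_2\le1$, so their largest symmetric rate is $3/10$. The code in Table~\ref{tab} achieves $R_1=R_2=1/3$. It has only the one bit of redundancy that stream 1 would need on its own.

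\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$x[i]$ & $x[i+1]$ & $x[i+2]$ & $x[i+3]$\\ \hline
$s_1[i]\oplus s_2[i-1]$ & $s_1[i+1]\oplus s_2[i]$ & $s_1[i+2]\oplus s_2[i+1]$ & $s_1[i+3]\oplus s_2[i+2]$\\
$s_2[i]$ & $s_2[i+1]$ & $s_2[i+2]$ & $s_2[i+3]$\\ \hline
$s_1[i-2]$ & $s_1[i-1]$ & $s_1[i]$ & $s_1[i+1]$\\ \hline
\end{tabular}
\caption{BC-SCo for $\{(B_1,T_1),(B_2,T_2)\}=\{(2,2),(1,3)\}$.}
\label{tab}
\end{table}

Receiver 1 reads $s_1[i]$ from $x[i+2]$. If that packet is erased, then $x[i-1]$ and $x[i]$ were received, and they give $s_1[i]$. Receiver 2 reads $s_2[i]$ from $x[i]$, or else computes it from $x[i+1]$ and $x[i+3]$.

The code arises as follows. The bit $s_2[i-1]$ reserves the parity position of $x[i+2]$. One step later $s_1[i]$ needs the same position. It takes it, and leaves the sum of the two bits in $x[i]$, so that the displaced bit can still be found.

Can a systematic code $x[i]=(s_1[i],s_2[i],p[i])$ do as well? Let $U$ consist of all source packets other than $s_2[i]$. After the burst $\{i-1,i\}$, receiver 1 extracts $k_1$ bits from $p[i+1]$ without knowing $s_2[i]$. Hence $H(p[i+1]\mid U)\le r-k_1$. In the same way the burst $\{i,i+1\}$ gives $H(p[i+2],p[i+3]\mid U)\le2(r-k_1)$. These three parities and $U$ must determine $s_2[i]$. Therefore $k_2\le3(r-k_1)$, which is $2R_1+\frac43R_2\le1$. Here systematic codes gain nothing over separate coding.

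\section{Construction of BC-SCo for Private Streams}

Let receiver $i$ want stream $i$ only, for $i=1,\dots,K$. Define
\[
\lambda_i(t)=\min\{B_i,\,(t-T_i+B_i)^+\}.
\]
For an integer $t\ge0$ this is the number of $b\in\{1,\dots,B_i\}$ with $T_i\le t+b-1$.

\begin{thm}\label{thm:private}
The capacity region consists of the nonnegative rate vectors that satisfy
\begin{equation}\label{eq:region}
\sum_{i=1}^K\Bigl(1+\frac{\lambda_i(T_j)}{T_j}\Bigr)R_i\le1,\qquad j=1,\dots,K.
\end{equation}
Every rational point is achieved by a binary linear code whose encoder performs at most $B_i$ XOR operations per bit of stream $i$.
\end{thm}

For $K=1$ we obtain $T/(T+B)$. For $K=2$ and $B_1=B_2$ we obtain the regions of~\cite{BLKTZA,Fong}. The conditions~\eqref{eq:region} are equivalent to
\begin{equation}\label{eq:allt}
\sum_i k_i\lambda_i(t)\le rt\qquad\text{for all integers }t\ge0.
\end{equation}
Indeed, \eqref{eq:region} is~\eqref{eq:allt} at $t=T_1,\dots,T_K$. The left side of~\eqref{eq:allt} vanishes at $0$, is convex between consecutive points of $\{0,T_1,\dots,T_K\}$, and is constant after the last of them. The same inequalities describe when $k_i$ jobs of length $B_i$ and deadline $T_i$ can be scheduled preemptively on $r$ machines~\cite{Horn}.

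\subsection{Converse}

We attach two arrays of information quantities to a code. The lemma allows shared streams and is used again in Section~\ref{sec:two}.

\begin{lem}\label{lem:cd}
For every BC-SCo there are numbers $c(t,b),d(t,b)\ge0$, indexed by $t\ge0$ and $b\ge1$ and equal to zero when $b>t$, such that:
\begin{enumerate}
\item both are nonincreasing in $b$, and $c(t,1)\le r$;
\item for $t\ge1$,
\begin{equation}\label{eq:cons}
c(t,b)+d(t-1,b)=c(t+1,b+1)+d(t,b);
\end{equation}
\item $d(t,b)\ge\sum_{\ell\in J}k_\ell$, where $J$ is the set of streams wanted by some receiver with $B_i\ge b$ and $T_i\le t$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\tau\ge0$ and $1\le b\le t$ let
\begin{align*}
c_\tau(t,b)&=n-H\bigl(x[\tau+t]\,\big|\,x[0{:}\tau],\,x[\tau+b{:}\tau+t-1]\bigr),\\
d_\tau(t,b)&=I\bigl(x[\tau];\,x[\tau+b{:}\tau+t]\,\big|\,x[0{:}\tau-1]\bigr),
\end{align*}
and let both be zero for $b>t$. They lie in $[0,n]$ and are nonincreasing in $b$. Average them over $0\le\tau\le M$, and let $c,d$ be the limits along a sequence $M\to\infty$ on which all the averages converge.

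For $\tau\ge1$ and $b\le t$, both $d_\tau(t,b)-d_\tau(t-1,b)$ and $c_\tau(t,b)-c_{\tau-1}(t+1,b+1)$ equal
\[
I\bigl(x[\tau];x[\tau+t]\,\big|\,x[0{:}\tau-1],\,x[\tau+b{:}\tau+t-1]\bigr).
\]
This proves~\eqref{eq:cons}, which is trivial for $b>t$.

Let $J$ be any set of streams and let $T=\max_iT_i$. Source packets after time $\tau$ are independent of $(s[0{:}\tau],x[0{:}\tau])$. The chain rule therefore gives
\begin{equation}\label{eq:dir}
\sum_{\tau=0}^M I\bigl(s_J[0{:}\tau];x[\tau]\,\big|\,x[0{:}\tau-1]\bigr)
=I\bigl(s_J[0{:}M];x[0{:}M]\bigr)\ge(M+1-T)\sum_{\ell\in J}k_\ell,
\end{equation}
where the inequality holds because $x[0{:}M]$ determines $s[0{:}M-T]$. Taking all streams in~\eqref{eq:dir} shows that $H(x[\tau]\mid x[0{:}\tau-1])$ is at least $k$ on average. Hence $c(t,1)\le r$.

Finally take $J$ as in part 3. Erasing $x[\tau{:}\tau+b-1]$ shows that $s_J[0{:}\tau]$ is a function of $x[0{:}\tau-1]$ and $x[\tau+b{:}\tau+t]$. So $d_\tau(t,b)$ is at least the term with index $\tau$ in~\eqref{eq:dir}, and part 3 follows.
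\end{proof}

Applying~\eqref{eq:cons} repeatedly along a diagonal gives, for $u\ge1$ and $B=\max_iB_i$,
\[
r\ge c(u,1)\ge\sum_{b=1}^{B}\bigl[d(u+b-1,b)-d(u+b-2,b)\bigr].
\]
Sum this over $u=1,\dots,t$. Since $d(b-1,b)=0$, part 3 of the lemma yields
\[
rt\ge\sum_{b=1}^Bd(t+b-1,b)\ge\sum_ik_i\lambda_i(t).
\]
This is~\eqref{eq:allt}, and the converse is proved.

\subsection{Encoding}

For achievability we prove a more general statement.

\begin{thm}\label{thm:cut}
Arbitrary traffic can be served by an instantaneous code if and only if, for all $1\le\alpha\le\beta$,
\begin{equation}\label{eq:cut}
\#\{\text{source bits with }a<\alpha\le a+B\text{ and }e\le\beta\}\le\sum_{t=\alpha}^{\beta}r_t .
\end{equation}
The code can be taken to be binary and linear. Given the numbers $r_t$, its encoder needs no knowledge of future arrivals.
\end{thm}

In the setting of Theorem~\ref{thm:private}, stream $i$ contributes at most $k_i\lambda_i(\beta-\alpha+1)$ to the left side of~\eqref{eq:cut}. Thus~\eqref{eq:allt} implies~\eqref{eq:cut}, and Theorem~\ref{thm:cut} gives every rational point of~\eqref{eq:region}.

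To see that~\eqref{eq:cut} is necessary, write
\[
\sum_{t=\alpha}^\beta(k_t+r_t)\ge H(x[\alpha{:}\beta])\ge\sum_{\tau=0}^{\beta}I\bigl(s[\tau];x[\alpha{:}\beta]\,\big|\,s[0{:}\tau-1]\bigr).
\]
A term with $\tau\ge\alpha$ equals $k_\tau$, since the code is instantaneous. A term with $\tau<\alpha$ is at least the number of bits of $s[\tau]$ counted in~\eqref{eq:cut}, since those bits are recovered by time $\beta$ when $x[\tau{:}\alpha-1]$ is erased.

For sufficiency we construct the following code.
\begin{itemize}
\item Packet $x[t]$ consists of $k_t$ data positions and $r_t$ \emph{slots}. Until it is sent, a slot holds a pair $(u,\mu)$ consisting of a binary value $u$ and a \emph{mark} $\mu$. Initially this pair is $(0,-\infty)$. Only the value is transmitted.
\item Source bits are handled one at a time, in order of arrival. A bit $s$ with arrival time $a$ and request $(B,e)$ starts out carrying the pair $(y,\alpha)=(s,a+B)$. It visits the slots of times $e,e-1,\dots,a+1$ in this order, each slot once, and stops as soon as $\alpha=a$.
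\item At a slot with $\mu<\alpha$ it performs the \emph{exchange}
\begin{equation}\label{eq:ex}
\text{slot}\leftarrow(y,\alpha),\qquad\text{carried pair}\leftarrow(y\oplus u,\ \max\{\mu,a\}).
\end{equation}
\item The final carried value is sent in a data position of $x[a]$.
\end{itemize}
A mark $\alpha$ is a promise that its value will be computable from packets of time $\alpha$ or later. Every exchange lowers the carried mark, so a bit makes at most $B$ exchanges.

Call a run \emph{legal} if every exchange, made at a slot of time $t$, has $\mu\le\alpha\le t$, and if every bit finishes with $\alpha=a$.

\begin{lem}\label{lem:legal}
If~\eqref{eq:cut} holds, the run is legal.
\end{lem}

\begin{proof}
Fix $\alpha$ and call a slot \emph{full} if its mark is at least $\alpha$. Full slots stay full. Consider the bits with $a<\alpha$, which are handled before all others. A bit with $a+B<\alpha$ fills no slot. A bit with $a+B\ge\alpha$ carries a mark of at least $\alpha$ until it meets the first slot that is not full. It fills that slot, and afterwards carries marks below $\alpha$. We claim that this slot exists and has time at least $\alpha$.

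Suppose the claim first fails for a bit with deadline $e$. Then all slots of times $\alpha,\dots,e$ are full. Let $E$ be the largest deadline among this bit and its predecessors. Let $\beta\in[e,E]$ be maximal such that all slots of times $\alpha,\dots,\beta$ are full. These slots were filled by distinct earlier bits with $a<\alpha\le a+B$. Each of those bits has deadline at most $\beta$, since otherwise it would have found all slots of time $\beta+1\le E$ full. Together with the failing bit they violate~\eqref{eq:cut}. This proves the claim.

Since $\alpha$ was arbitrary, any mark $\alpha>a$ carried by a bit is written into a slot of time at least $\alpha$. Hence the run is legal.
\end{proof}

\subsection{Decoding}

The next lemma applies to any legal run in which the exchanges do not depend on the source values. For later use, we allow the initial marks to be arbitrary and a bit to skip exchanges. We also allow the starting value of a bit $s$ to be $s$ plus a function of the bits handled before it.

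\begin{lem}\label{lem:dec}
A legal run gives an instantaneous code. Suppose that a bit with arrival time $a$ carries $(y,\alpha)$ at some moment, and afterwards makes no exchange at a slot of time later than $\beta$, where $\beta\ge a$. Then $y$ is a fixed sum of bits of $x[\alpha{:}\beta]$. Moreover, $y$ can be recovered by time $\beta$ after any burst of at most $\alpha-a$ erasures.
\end{lem}

\begin{proof}
Each data position holds its source bit plus a function of the bits handled earlier. The source bits can therefore be solved for in order, and the code is instantaneous.

We prove the second assertion together with the following one: if a slot of time $t$ holds $(u,\mu)$ at some moment, then $u$ is a sum of bits of $x[\mu{:}t]$. We use backward induction over the finitely many exchanges made up to time $\beta$.

A carried pair is either sent at time $a=\alpha$, or is later written into a slot of time at most $\beta$, where the induction hypothesis applies. A slot value that is never replaced is either the initial zero or is sent at time $t\ge\mu$. If it is replaced as in~\eqref{eq:ex}, then $u=y\oplus(y\oplus u)$. After the exchange the first term lies in the same slot, with a mark of at least $\mu$. The second term is carried with a mark of at least $\mu$, and only slots of time at most $t$ remain to be visited. By induction both terms are sums of bits of $x[\mu{:}t]$.

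Now consider a burst of length at most $\alpha-a$. If it starts after time $a$, then $x[0{:}a]$ is received. This determines all bits that have arrived by time $a$, and hence $y$. Otherwise the burst ends before time $\alpha$, and $x[\alpha{:}\beta]$ is received.
\end{proof}

Applying Lemma~\ref{lem:dec} to the starting pair $(s,a+B)$ with $\beta=e$ completes the proofs of Theorems~\ref{thm:cut} and~\ref{thm:private}.

The codes of Theorem~\ref{thm:private} also correct repeated bursts separated by at least $3T$ unerased packets, where $T=\max_iT_i$. A value carried by a bit equals that bit's transmitted data value plus the values it displaces later. Each displaced value is zero or was carried by a bit that arrived fewer than $T$ steps earlier. Expand a source bit of time $a$ recursively in this way, and stop at values carried by bits of time at most $a-T$. By Lemma~\ref{lem:dec}, the source bit is then a sum of bits of $x[a-2T+1{:}a]$. If a burst meets this window, then $x[a+B_i{:}a+T_i]$ is received in full.

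\subsection{Ordering the Receivers}

Call receiver $i$ \emph{easier} than receiver $j$ if, in every system of private streams containing both, transferring rate from stream $j$ to stream $i$ never leaves the capacity region.

\begin{cor}\label{cor:order}
Receiver $i$ is easier than receiver $j$ if and only if $B_i\le B_j$ and $T_i-B_i\ge T_j-B_j$.
\end{cor}

\begin{proof}
The two conditions are equivalent to $\lambda_i(t)\le\lambda_j(t)$ for all integers $t$. This suffices by~\eqref{eq:allt}. Conversely, suppose $\lambda_i(t)>\lambda_j(t)$ for some $t$, and add a receiver with parameters $(1,t)$. Served alone at its capacity, it makes~\eqref{eq:allt} tight at this $t$ and at no other positive integer. Give stream $j$ a small rate, and give the new stream the largest rate that remains. The inequality at $t$ is then tight, and transferring the rate of $j$ to $i$ violates it.
\end{proof}

For instance, a $(1,2)$ receiver is easier than a $(10,11)$ receiver in spite of its shorter delay. It is incomparable with a $(2,4)$ receiver.

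\section{Optimal BC-SCo with a Common Stream}\label{sec:two}

Now consider two receivers. Both want stream $0$, and receiver $i$ also wants stream $i$. If one receiver has a burst at least as long and a delay at least as short as the other, then the other can imitate it. Stream $0$ may then be merged with the first receiver's private stream, and Theorem~\ref{thm:private} applies. The remaining case is the following.

\begin{thm}\label{thm:two}
Let $B_1<B_2$ and $\Delta=T_2-T_1>0$. A nonnegative triple $(R_0,R_1,R_2)$ lies in the capacity region if and only if there is a $v\in[0,R_0]$ such that
\begin{align}
(R_0+R_1)B_1&\le\rho T_1,\label{eq:a}\\
W&\le\rho T_2,\label{eq:b}\\
W&\le\rho T_1+(R_2+v)\Delta,\label{eq:c}\\
(R_0+R_2)(B_2-T_1)&\le(R_2+v)\Delta,\label{eq:d}
\end{align}
where $\rho=1-R_0-R_1-R_2$ and $W=(R_1+v)B_1+(R_0+R_2)B_2$. Every rational point is achieved by a binary linear code.
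\end{thm}

Setting $R_1=R_2=0$ gives the multicast capacity for all parameters. For example, the rate $3/5$ for $\{(1,2),(2,4)\}$ in~\cite{BKM} corresponds to $v=2/5$. In the region left open in~\cite{BLK} we have $T_1<B_2$ and $\Delta<B_1$. There the smallest $v$ permitted by~\eqref{eq:d} is best, and~\eqref{eq:c} implies~\eqref{eq:a} and~\eqref{eq:b}. The capacity is
\[
C=\frac{T_1}{2T_1+B_1\frac{B_2-T_1}{T_2-T_1}},
\]
the value conjectured in the journal version of~\cite{BLK}.

In the proof we multiply all rates, as well as $v$ and $W$, by $n$. We write $L=k_0+k_2$.

\subsection{Converse}

Let $N(t,b)$ be the common value of the two sides of~\eqref{eq:cons}, and let $N(0,b)=0$. By Lemma~\ref{lem:cd}, $N(t,b)$ is nonincreasing in $b$, is at least $d(t,b)$, and vanishes for $b>t$. Also
\begin{align}
N(t,b)-N(t-1,b)&=c(t,b)-c(t,b+1)\ge0,\label{eq:flux}\\
N(t,b+1)&\le N(t-1,b).\label{eq:inter}
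\end{align}
Summing~\eqref{eq:flux} gives $\sum_bN(t,b)\le rt$. Since $N(T_1,B_1)\ge k_0+k_1$, we obtain~\eqref{eq:a}.

We also have $N(T_2,B_1)\ge k$ and $N(T_2,B_2)\ge L$. Choose $v=\min\{k_0,\,N(T_2,B_1)-k\}$ and put
\[
P(t)=\sum_{b=1}^{B_1}\min\{N(t,b),k+v\},\qquad Q(t)=\sum_{b=B_1+1}^{B_2}\min\{N(t,b),L\}.
\]
Then $P(T_2)+Q(T_2)=W$ and $P(t)+Q(t)\le rt$. This gives~\eqref{eq:b}.

Fix $t$ with $T_1<t\le T_2$, and let $\nu=N(t-1,B_1)$. Telescoping with~\eqref{eq:inter} gives
\[
P(t)-P(t-1)\le(k+v-\nu)^+,\qquad Q(t)-Q(t-1)\le L.
\]
By~\eqref{eq:flux} we also have
\[
Q(t)-Q(t-1)\le c(t,B_1+1)=\nu-d(t-1,B_1)\le\nu-k_0-k_1.
\]
If $\nu\le k+v$, the two increments add up to at most $k_2+v$. If $\nu>k+v$, then $N(T_2,B_1)>k+v$ and so $v=k_0$. The increments then add up to at most $L=k_2+v$. Summing over $t$ gives
\[
W-P(T_1)-Q(T_1)\le(k_2+v)\Delta.
\]
The left side is at least $W-rT_1$, which proves~\eqref{eq:c}. It is also at least $L(B_2-T_1)$, because the terms of $Q(T_1)$ with $b>T_1$ vanish. This proves~\eqref{eq:d}.

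\subsection{Encoding}

Scale a rational solution so that $k_0,k_1,k_2,r,v$ are integers. Replace $v$ by $\min\{v,r\}$, which does not increase $W$, and let $m=\min\{r,k_2+v\}$. Then $v\le m\le L$ and
\begin{equation}\label{eq:m}
W-m\Delta\le rT_1,\qquad L(B_2-T_1)\le m\Delta.
\end{equation}
If $m<r$, these are~\eqref{eq:c} and~\eqref{eq:d}. If $m=r$, they follow from~\eqref{eq:b} and $(B_2-T_1)/B_2\le\Delta/T_2$.

We use the exchange~\eqref{eq:ex}, with the same pattern of exchanges at every time $a$. At time $a$, say that a mark $\mu$ has \emph{level} $(\mu-a)^+$ and that the slots of $x[a+t]$ have \emph{offset} $t$. The slots left at offset $t$ reappear one step later at offset $t-1$, with their positive levels reduced by one.

A pattern can therefore be described by a list of $k+r$ levels, one for each bit of $s[a]$ and one for each slot of a packet. The list evolves in rounds $t=T_2,\dots,1$. In round $t$ the bits act in a fixed order, and each may swap its level with slots of lower level. These swaps are the exchanges at offset $t$. At the end of the round every positive slot level drops by one. Slots that enter at offset $T_2$, and all slots at time $0$, hold the value zero and are given the marks that the pattern expects.

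If all levels are zero after round $1$, the run is legal. Indeed, a level drops by at most one per round, so all levels in round $t$ are at most $t$. We reach this state in three steps.

\emph{Step 1.} The bits of streams $0$ and $2$ start at level $B_2$, and those of stream $1$ at level $B_1$. We start $v$ slots at level $B_1$ and the rest at level $0$. The levels add up to $W$. In round $T_2$, let $v$ common bits swap with the slots of level $B_1$, and let $m-v$ bits of stream $2$ swap with slots of level $0$. Exactly $L$ entries of the list now have level $B_2$, and $m$ of them are slots. Call these $L$ entries \emph{active}.

\emph{Step 2.} In the rounds $t>T_1$, each active bit passes through the active slots and swaps whenever the slot has a lower level. The one exception is that a common bit never accepts a level below $B_1$. No other swaps are made. We claim that after these $\Delta$ rounds all levels are at most $T_1$ and their sum is at most $rT_1$.

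While all active levels are at least $B_1$, the exception has no effect. The swaps then put the $m$ largest active levels into the slots, so the active levels stay within one of each other. If no active level ever falls below $B_1$, the sum ends at $W-m\Delta$, and the largest active level ends at $\lceil B_2-m\Delta/L\rceil$. Inactive levels are at most $B_1\le T_1$, and the claim follows from~\eqref{eq:m}.

Otherwise consider the first moment at which an active level equals $B_1-1$. From then on all levels are at most $B_1$, and all common bits remain at level $B_1$. The other active levels continue to stay within one of each other. If every round lowers the sum by $m$, we again use~\eqref{eq:m}. If not, then in some round an active slot has level zero after the swaps. At the end of that round all slots and all bits of stream $2$ have level zero. The sum is then $(k_0+k_1)B_1$, and~\eqref{eq:a} proves the claim.

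\emph{Step 3.} In the rounds $t\le T_1$, every bit passes through all slots and swaps whenever the slot has a lower level. Thus the slots receive the $r$ largest levels. Suppose that before round $t$ all levels are at most $t$ and their sum is at most $rt$. At most $r$ levels equal $t$, so after the round all levels are at most $t-1$. Either the sum drops by $r$, or fewer than $r$ levels are positive. In both cases the new sum is at most $r(t-1)$. By induction all levels are zero after round $1$.

It remains to choose the starting values. A private bit $s$ starts with the value $s$. A common bit $s$ starts with $s$ plus the sum of the values that it is going to displace at offsets greater than $T_1$. These values are in place before it starts.

\subsection{Decoding}

\subsubsection*{Decoding at Receiver 1}
On reaching offset $T_1$, every bit of streams $0$ and $1$ carries its own source value, with a level of at least $B_1$. By Lemma~\ref{lem:dec}, receiver 1 recovers it with delay $T_1$.

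\subsubsection*{Decoding at Receiver 2}
By Lemma~\ref{lem:dec}, receiver 2 recovers the starting value of every bit of streams $0$ and $2$ with delay $T_2$. A slot at an offset greater than $T_1$ has so far been written only at such offsets, where stream $1$ makes no exchanges. By induction, all values stored or carried at these offsets depend on streams $0$ and $2$ alone. Each starting value is therefore its source bit plus a function of earlier bits of these two streams. Receiver 2 solves for the bits in order. This completes the proof of Theorem~\ref{thm:two}.

\section{Arbitrary Traffic with Shared Requests}

Theorem~\ref{thm:cut} allows one request per bit. We now allow several, as happens when different receivers want the same data.

An \emph{index coding} instance consists of a bit string $w$ and $K$ clients. Client $i$ knows a subset $w_{S_i}$ of the bits and wants a subset $w_{D_i}$. An index code of length $h$ is a map $F$ into $\{0,1\}^h$ such that $F(w)$ and $w_{S_i}$ determine $w_{D_i}$ for every $i$.

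\begin{thm}\label{thm:index}
For every index coding instance and every $h$ there is an explicit finite traffic pattern of polynomial size, with several requests per bit, that can be served by a causal code if and only if an index code of length $h$ exists. The same equivalence holds for binary linear codes.
\end{thm}

\begin{proof}
Let $\delta=2K+1$. The string $w$ arrives at time $0$. We add further messages, called keys. A key $z$ of $h$ bits arrives at time $1$. For each client $i$, keys $q_i$ and $p_i$ of $|S_i|$ bits each arrive at times $\delta$ and $4\delta$ respectively. The only packets with $r_t>0$ are the following.
\[
\begin{array}{l|cccccc}
\text{packet}&P_i&P_i'&Q_i&Z&Z'&Q_i'\\ \hline
\text{time}&4\delta+2i&5\delta+2i-1&5\delta+2i&6\delta&6\delta+1&7\delta+2i\\
\text{size}&|S_i|&|S_i|&|S_i|&h&h&|S_i|\\
\text{intended content}&p_i&p_i\oplus w_{S_i}&q_i\oplus w_{S_i}&z&z\oplus F(w)&q_i
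\end{array}
\]
For a message of time $a$, a request \emph{on the window} $[\alpha,\beta]$ means the request $(B,e)=(\alpha-a,\beta)$. We identify packets with their times. The key $p_i$ is requested on each of the one-packet windows $P_i$ and $P_i'$. Likewise $q_i$ is requested on $Q_i$ and on $Q_i'$, and $z$ on $Z$ and on $Z'$. Finally, $w_{S_i}$ is requested on $[P_i,P_i']$, and $w_{D_i}$ on $[Q_i,Q_i']$.

Suppose $F$ is an index code. Send every message uncoded on arrival, and use the intended contents. If a message is erased, its requested window is received. The window $[P_i,P_i']$ gives $w_{S_i}$, and $[Q_i,Q_i']$ gives $w_{S_i}$ and $F(w)$. A key is read from its window, after removing a function of $w$ in three cases. A burst allowed by the request on $P_i'$ is too short to erase both $w$ and $p_i$. For the request on $Q_i$, a burst that erases $w$ ends before $P_i$, so $w_{S_i}$ is available. For the request on $Z'$, such a burst ends before $Z$. Hence all requests are met.

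Conversely, take any code that meets the requests. We use repeatedly that a surjection between finite sets of equal size is a bijection. A burst that starts at the arrival of a key shows that the key is determined by either of its two packets together with the messages of strictly earlier times. For fixed earlier messages, each of these packets is therefore a bijective function of the key and depends on nothing else.

For each $w$, fix $z$ so that $Z=0$, and define $F(w)$ to be the resulting value of $Z'$. With this $z$, let $q_i^*(w)$ be the value of $q_i$ that makes $Q_i=0$. We show that $F$ is an index code by considering bursts that start at time $0$.

\emph{Step 1.} The decoder for the request of $q_i$ on $Q_i'$ sees only $Q_1',\dots,Q_i'$. So these packets determine $q_1,\dots,q_i$. Comparing sizes, they are in turn a fixed function of $q_1,\dots,q_i$.

\emph{Step 2.} Fix $i$ and take $q_j=q_j^*(w)$ for all $j$. Choose the keys $p_j$ so that $P_j'=0$ for $j<i$ and $P_j=0$ for $j\ge i$. Then every packet in $[P_i,Q_i]$ other than $P_i'$ is zero. The request on $[P_i,P_i']$ makes $w_{S_i}$ a fixed function of $P_i'$. Comparing sizes, $P_i'$ is a function of $w_{S_i}$. The decoder for the request of $q_i$ on $Q_i$ sees exactly $[P_i,Q_i]$. Hence $q_i^*(w)$ depends only on $w_{S_i}$.

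\emph{Step 3.} Now take $q_j=0$ for $j<i$ and $q_j=q_j^*(w)$ for $j\ge i$. Choose the keys $p_j$ so that every $P_j'$ is zero. In $[Q_i,Q_i']$ the only packets that can be nonzero are $Z'=F(w)$ and $Q_1',\dots,Q_i'$. By Steps 1 and 2 the latter depend only on $w_{S_i}$. The request on this window shows that $F(w)$ and $w_{S_i}$ determine $w_{D_i}$.

Both directions preserve linearity.
\end{proof}

Solvability of general network coding instances reduces to index coding~\cite{EEL}, and some index coding instances have nonlinear codes that outperform all vector linear ones~\cite{ESG}. By Theorem~\ref{thm:index}, both phenomena occur in streaming over a channel with a single erasure burst.

\section{Conclusion}

This paper determines the capacity region of the burst-erasure streaming broadcast channel for any number of private streams, and for two receivers with common and private streams. One exchange operation gives the optimal codes in both cases, and one identity between information quantities gives both converses. For private streams the redundancy of a code behaves like a set of parallel machines: each source bit is a job whose length is its burst length and whose deadline is its delay.

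Two questions are not settled here. The first is the stationary capacity region for three or more receivers with both shared and private streams; the reduction in Theorem~\ref{thm:index} uses irregular traffic. The second is the region when bursts recur at short distances or are mixed with isolated erasures.

\end{document}
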